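\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cM{\mathcal M}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\AG{{\rm AG}}
\def\PG{{\rm PG}}
\def\End{{\rm End}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{$(r,s)$-sets from abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pointset of $\PG(n,q)$ with at most $r$ points on every $s$-dimensional subspace is an {\em $(r,s)$-set}, and its size is $O(q^{n-s})$. For every fixed codimension $c=n-s$, we prove that the least $r$ for which this bound is attained is linear in $n$. If $c=2$, then $r=2n+4$ suffices. The sets arise from abelian varieties with no curves of small degree, which also yield variety evasive sets with parameters of optimal order in fixed codimension. We further show that no linear bound holds uniformly in $c$, and that random $(r,s)$-sets have asymptotically the best exponent when $s$ is large and $n$ is much larger than $s$.
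\end{abstract}

\noindent{\em Mathematics Subject Classification (2020):} Primary 51E20; Secondary 51E22; 14K15; 94B05.

\section{Introduction}

Let $\PG(n,q)$ and $\AG(n,q)$ be the projective and the affine space of dimension $n$ over $\F_q$. We call a set of points an {\em $(r,s)$-set} if no $s$-dimensional subspace contains more than $r$ of them, and we write $m_{r,s}(n,q)$ for the largest size of such a set in $\PG(n,q)$. Caps and arcs are the classical examples \cite{HS}. The points of a spanning $(r,n-c)$-set $\cX$ are the columns of a generator matrix of a code whose $c$-th generalized Hamming weight is at least $|\cX|-r$. Under the name of {\em subspace evasive sets}, these objects are used in Ramsey theory \cite{PR}, list decoding \cite{Gu,DL} and incidence geometry \cite{ST}. Asymptotic notation refers to $q\to\infty$ with all other parameters fixed, unless we say otherwise.

The $s$-spaces through a fixed $(s-1)$-space cover $\PG(n,q)$, whence the trivial bound $m_{r,s}(n,q)=O(q^{n-s})$. A basic question, raised in \cite{ST}, asks how large $r$ must be for this bound to be attained. For $n>c\ge1$, set
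\begin{align*}
r(n,c)=\min\left\{r : m_{r,n-c}(n,q)=\Omega(q^c)\right\}.
\end{align*}
Any $n-c+1$ points lie in an $(n-c)$-space, so $r(n,c)\ge n-c+1$. Normal rational curves show that $r(n,1)=n$. Dvir and Lovett \cite{DL} proved that $r=n^s$ suffices, where $s=n-c$. For fixed $s$, Lim, Nie and Zeng \cite{LNZ} lowered this to a constant multiple of $n^{1+1/2+\dots+1/s}$; see \cite{FT} for a better bound when $s=1$. For $c=2$, Ihringer and Verstra\"ete \cite{IV} obtained $r(4,2)\le9$. Recently Pavese \cite{P} used hyperplane sections of the Desarguesian ovoid to show that $r(n,2)\le n$ for $4\le n\le6$. For fixed $c$ and large $n$, the bound of \cite{DL} is exponential in $n$. The random algebraic method of Conlon \cite{C} and Bukh \cite{B} can be adapted to give a polynomial bound, but its degree grows with $c$ (see Remark~\ref{veronese}).

Here we determine the order of $r(n,c)$ for every fixed $c$. We prove the following.

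\begin{theorem}\label{main}
\begin{enumerate}
\item[i)] If $n>c\ge2$ and $q$ is large enough, then $\AG(n,q)$ contains a $\left(3^c\,c!\,(c+1)!\,n,\ n-c\right)$-set of size $q^c+O(q^{c-1/2})$. Hence, for fixed $c$, $r(n,c)$ is linear in $n$.
\item[ii)] $r(n,2)\le 2n+4$ for all $n\ge4$.
\item[iii)] $r(n,c)\ge\frac c8(\log_2c-4)$ for $n\ge2c$. In particular, $r(2c,c)/c$ is unbounded.
\item[iv)] If $n>s\ge1$ and $r>s$, then
\begin{align*}
m_{r,s}(n,q)=\Omega\left(q^{(n-s)\left(1-\frac sr\right)}\right), \qquad m_{r,s}(n,q)=O\left(q^{(n+1)\left(1-\frac sr+\frac{2}{\sqrt{s+1}}\right)}\right).
\end{align*}
\end{enumerate}
\end{theorem}

The lower bound in {\em iv)} is the standard probabilistic one and is included for comparison. Part {\em i)} extends to the variety evasive sets of Dvir, Koll\'ar and Lovett \cite{DKL}: for varieties of fixed codimension and degree at most $d$, the optimal intersection number has order $n^d$ (Theorem~\ref{varieties}).

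Following \cite{LNZ}, a $c$-dimensional variety of $\mathbb P^n$ is {\em twisted} if it meets every $(n-c)$-space in a finite set. The constructions in \cite{DL,LNZ} rest on twisted complete intersections, and it is asked in \cite{LNZ}, for fixed $s$, whether other twisted varieties can have much smaller degree. For fixed $c$ they can. A nondegenerate complete intersection has degree at least $2^{n-c}$, whereas ours have degree linear in $n$. We also show that a twisted $c$-fold has degree at least $(c!-o(1))n$ as $n\to\infty$. So, among twisted varieties, the coefficient $2$ in {\em ii)} is best possible, and the constant in {\em i)} is roughly the square of a lower bound.

Section~\ref{bounds} contains the upper bounds on the size of $(r,s)$-sets and the lower bound on the degree. In Section~\ref{pre} we find abelian varieties over $\F_q$ all of whose curves have large degree, and we prove that these curves span large subspaces. The sets are constructed in Section~\ref{codim2} for codimension two and in Section~\ref{codimc} in general. Section~\ref{var} treats varieties of higher degree.

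\section{Upper bounds}\label{bounds}

The next lemma interpolates between two known arguments. The case $a=1$ corresponds to the generalization of Rao's bound in \cite{IV}, and the case $a=b-1$ to the K\H{o}v\'ari--S\'os--Tur\'an argument of Ben-Aroya and Shinkar \cite{BS}. By the {\em rank} of a subspace we mean its vector dimension.

\begin{lemma}\label{petals}
Let $1\le a<b\le k$ and $q\ge b$. If $\cY\subseteq\PG(d-1,q)$ and $|\cY|\ge 2b^2k\,q^{da/b}$, then some subspace of rank at most $k$ contains at least $\frac{b(k-b+1)}{b-a}$ points of $\cY$.
\end{lemma}
\begin{proof}
Represent each point of $\cY$ by a vector, and choose disjoint subsets $\cY_1,\dots,\cY_b$, each of size $\lfloor|\cY|/b\rfloor>bkq^{da/b}$. Let $(M_{ij})$ be an $a\times b$ Vandermonde matrix over $\F_q$, so that any $a$ of its columns are independent. The map
\begin{align*}
\cY_1\times\dots\times\cY_b\to(\F_q^d)^a, \qquad (y_1,\dots,y_b)\mapsto\Big(\sum_j M_{ij}y_j\Big)_{1\le i\le a},
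\end{align*}
has a fibre with more than $b!\,k^b$ elements. Regard these as $b$-sets. By the Erd\H{o}s--Rado lemma \cite{ER}, $k$ of them form a sunflower. Its petals all occupy the same set $I$ of positions. Put $e=|I|$.

The vectors $z_i=\sum_{j\in I}M_{ij}y_j$, $1\le i\le a$, are the same for all petals. Any $a$ columns are independent and the petals are distinct, so $a<e\le b$. For the same reason, each petal lies in the span of $z_1,\dots,z_a$ and $e-a$ of its own points. Hence $\lfloor(k-a)/(e-a)\rfloor$ petals span a subspace of rank at most $k$. They contain at least
\begin{align*}
\frac{e(k-e+1)}{e-a}\ge\frac{b(k-b+1)}{b-a}
\end{align*}
points.
\end{proof}

\begin{prop}
Theorem~\ref{main} iv) holds.
\end{prop}
\begin{proof}
Put $k=s+1$ and $b=\lceil\sqrt k\,\rceil$, so that $2\le b\le k\le r$. Let $a$ be the least integer with $\frac ab>1-\frac{k-b+1}{r}$. Then $a\ge1$ and
\begin{align*}
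\frac ab\le1-\frac sr+\frac{b-2}{r}+\frac1b\le1-\frac sr+\frac{2}{\sqrt{s+1}}.
\end{align*}
If $a\ge b$, the upper bound is trivial. Otherwise $\frac{b(k-b+1)}{b-a}>r$, and Lemma~\ref{petals} shows that an $(r,s)$-set has fewer than $2b^2k\,q^{(n+1)a/b}$ points.

For the lower bound, put $\mu=(n-s)(1-s/r)$ and keep each point independently with probability $\varepsilon q^{\mu-n}$. The expected number of points is at least $\varepsilon q^\mu$. The expected number of $(r+1)$-subsets lying in an $s$-space is $O(\varepsilon^{r+1}q^\mu)$. Take $\varepsilon$ small and delete a point from each such subset.
\end{proof}

Near the trivial bound, it pays to apply Lemma~\ref{petals} repeatedly in quotient geometries.

\begin{prop}
Theorem~\ref{main} iii) holds.
\end{prop}
\begin{proof}
We may assume that $c>16$. Let $\cX$ be an $(r,n-c)$-set of size $\Omega(q^c)$, with $q$ large. Let $j$ be a power of two with $2\sqrt c\le j<c$, and let $\Sigma$ be a subspace of codimension $c+j$. We claim that $\Sigma$ lies in a subspace of codimension $c+j/2$ containing at least $c/4$ points of $\cX\setminus\Sigma$.

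Project $\cX\setminus\Sigma$ from $\Sigma$. Every fibre has at most $r$ points, so we obtain $\Omega(q^c)$ points of $\PG(c+j-1,q)$. Put $b=\lceil c/j\rceil$, $a=b-1$ and $k=j/2$. Then $1\le a<c/j\le j/4$, and so $b\le k$. Moreover $(c+j)a/b<c$, because $ja<c$. By Lemma~\ref{petals}, a subspace of rank $k$ in the quotient contains at least $b(k-a)\ge\frac cj\cdot\frac j4=\frac c4$ of the projected points. This proves the claim.

Start with the largest power of two smaller than $c$, and apply the claim as long as $j\ge2\sqrt c$. There are at least $\frac12\log_2c-2$ steps, and the last subspace has codimension greater than $c$. Therefore $r\ge\frac c4\left(\frac12\log_2c-2\right)$.
\end{proof}

For varieties, much more can be said.

\begin{prop}\label{factorial}
Let $X\subset\mathbb P^n$ be a twisted variety of dimension $c$ over an algebraically closed field. For fixed $c$ and $n\to\infty$, we have $\deg X\ge(c!-o(1))n$.
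\end{prop}
\begin{proof}
Let $x$ be a smooth point of $X$, and let $m$ be the largest integer with $\binom{m+c-1}{c}\le n+1-c$. Vanishing to order $m$ at $x$ along $X$ imposes at most $\binom{m+c-1}{c}$ conditions on linear forms, so $c$ independent linear forms do so. They define an $(n-c)$-space. This meets $X$ properly, with multiplicity at least $m^c$ at $x$ \cite[Section~12.4]{F}. Thus $\deg X\ge m^c$. By the choice of $m$,
\begin{align*}
(m+c)^c\ge c!\binom{m+c}{c}>c!\,(n+1-c),
\end{align*}
and the statement follows.
\end{proof}

\section{Preliminary results}\label{pre}

We refer to \cite{Mu} for abelian varieties. Let $A$ be an abelian variety of dimension $g\ge2$ and let $L$ be an ample line bundle on $A$. We write $L^g$ for the self-intersection number and $L^{\otimes j}$ for tensor powers. Recall that $\dim H^0(A,L)=L^g/g!$ and that $L^{\otimes3}$ is very ample. Subvarieties are considered over an algebraically closed field, and curves are irreducible. The degree of an irreducible subvariety $Z$ is $\deg_LZ=L^{\dim Z}\cdot Z$.

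\begin{lemma}\label{bezout}
\begin{itemize}
\item[i)] Consider an intersection of finitely many effective divisors numerically equivalent to $L$. The degrees of its irreducible components add up to at most $L^g$.
\item[ii)] Every irreducible subvariety $Z$ of positive dimension contains a curve of degree at most $\deg_LZ$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D$ be such a divisor and let $Z\not\subseteq D$ be irreducible. If $Z$ is a point, then $Z\cap D$ is empty. Otherwise $Z\cap D$ is nonempty of pure dimension $\dim Z-1$, and the degrees of its components add up to at most $\deg_LZ$. Part {\em i)} follows by induction on the number of divisors. Part {\em ii)} follows by induction on $\dim Z$, since some translate of a divisor in $|L|$ does not contain $Z$.
\end{proof}

Let $N$ be a positive integer. We say that a pair $(A,L)$ defined over a field $F$ is {\em $N$-good} if $L^g=g!\,N$ and, over every algebraically closed extension of $F$, every curve $C\subset A$ satisfies $\deg_LC\ge gN$. The point of the definition is that the degree of every curve is comparable with the degree of the whole variety.

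The following divisibility is known; see Debarre \cite[Section~4]{D}. We recall the argument.

\begin{lemma}\label{divisible}
Let $B$ be an abelian variety of dimension $g$ over an algebraically closed field, with $\End(B)=\Z$. Let $\lambda\colon B\to\hat B$ be a principal polarization, given by a line bundle $\Theta$, and let $P\in B$ have order $N$. Let $\pi\colon A\to B$ be the isogeny dual to $\hat B\to\hat B/\langle\lambda(P)\rangle$. Then $(A,\pi^*\Theta)$ is $N$-good.
\end{lemma}
\begin{proof}
Put $L=\pi^*\Theta$. Since $\deg\pi=N$, we have $L^g=g!\,N$. The hypotheses are preserved under extension of the algebraically closed ground field, so it suffices to consider a curve $C\subset A$ over that field.

Let $\Gamma$ be the normalization of $C$, with Jacobian $J$, and let $f\colon\Gamma\to B$ be the map induced by $\pi$. It gives homomorphisms $f^*\colon\hat B\to J$ and $f_*\colon J\to B$. By Matsusaka's formula \cite{Ma}, the endomorphism $\alpha=f_*f^*\lambda$ of $B$ has trace $\pm2\deg f^*\Theta$, the sign depending on conventions. Here $\alpha$ is multiplication by an integer $m$, so its trace is $2gm$. Hence $\deg_LC=\deg f^*\Theta=g|m|$, and in particular $m\neq0$.

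The line bundle $\lambda(P)$ becomes trivial on $A$, and so on $\Gamma$. Thus $\alpha(P)=0$, and $N$ divides $m$.
\end{proof}

No abelian variety over $\overline\F_q$ has endomorphism ring $\Z$. However, being $N$-good only concerns curves of bounded degree, so it survives specialization.

\begin{prop}\label{exist}
Let $g\ge2$ and $N\ge3$. For every sufficiently large prime power $q$ coprime to $N$, there is an $N$-good pair $(A,L)$ of dimension $g$ over $\F_q$.
\end{prop}
\begin{proof}
Let $\cM$ be the moduli scheme over $\Z[1/N]$ of principally polarized abelian varieties $(B,\lambda)$ of dimension $g$, together with a symplectic isomorphism $(\Z/N)^g\times\mu_N^g\to B[N]$. It is quasi-projective and carries a universal family \cite[Chapter~7]{MFK}. By Faltings and Chai \cite[Chapter~IV]{FC}, its fibres over $\Z[1/N]$ are geometrically irreducible.

Fix a prime $p\nmid N$, and let $B$ be the geometric generic member of the family in characteristic $p$. We first check that $\End(B)=\Z$. Let $\ell\nmid pN$ be a prime. Irreducibility at all levels $N\ell^j$ means that the geometric monodromy group acting on the Tate module $T_\ell B$ is ${\rm Sp}_{2g}(\Z_\ell)$. An endomorphism of $B$ is defined over a finite extension of the function field. It therefore commutes with an open subgroup of ${\rm Sp}_{2g}(\Z_\ell)$, and so acts as a scalar. As $\End(B)\otimes\Z_\ell$ embeds in $\End(T_\ell B)$, we get $\End(B)=\Z$.

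The level structure provides a section $P$ of order $N$. Performing the construction of Lemma~\ref{divisible} in the family, we obtain a polarized abelian scheme $\mathcal A\to\cM$. Twice its polarization is induced by a relatively ample line bundle. Curves of degree less than $gN$ in the fibres have only finitely many Hilbert polynomials, and the corresponding relative Hilbert schemes are projective over $\cM$. Hence the union $T$ of their images is closed in $\cM$.

If a point of $\cM$ lies in $T$, its geometric fibre contains a one-dimensional subscheme of degree less than $gN$, and hence a curve of degree less than $gN$. By Lemma~\ref{divisible}, $T$ does not contain the generic point of $\cM$ in any characteristic $p\nmid N$. So $\cM\setminus T$ is of finite type over $\Z[1/N]$, with nonempty geometrically irreducible fibres. By the Lang--Weil estimate \cite{LW}, whose constants are uniform in such a family, it has an $\F_q$-point for all large $q$ coprime to $N$.

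Let $A$ be the fibre of $\mathcal A$ at this point. Over a finite field, every polarization is induced by a line bundle $L$ defined over that field, by Lang's theorem \cite{La}. The pair $(A,L)$ is $N$-good.
\end{proof}

For a curve $C\subset A$ and a line bundle $H$, let $h(C,H)$ be the rank of the restriction map $H^0(A,H)\to H^0(C,H|_C)$. This is the number of conditions that $C$ imposes on the sections of $H$. In general a curve of large degree may impose few conditions, as plane curves do on linear forms. The next result excludes this on a good pair. Its proof follows the pattern of the zero estimates of Masser and W\"ustholz \cite{MW} and Philippon \cite{Ph}.

\begin{prop}\label{span}
If $(A,L)$ is $N$-good of dimension $g\ge2$, then every curve $C\subset A$ satisfies $h(C,L^{\otimes3})\ge N/g!$.
\end{prop}
\begin{proof}
The rank does not change under field extension, so we may assume that the ground field is uncountable. There are only countably many abelian subvarieties of $A$. Hence we can choose $a\in A$ such that no nonzero multiple of $a$ lies in a proper abelian subvariety. Then no nonzero multiple of $a$ lies in a proper closed subgroup either. Consequently, for every nonempty closed subset $Z\ne A$, the translates $Z+ia$, $i\in\Z$, are pairwise distinct.

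Let $t_x$ denote translation by $x$. By the theorem of the square,
\begin{align*}
L^{\otimes3}\simeq t_x^*L\otimes t_y^*L\otimes t_{-x-y}^*L
\end{align*}
for all $x,y\in A$. Given $x$, for general $y$ the product of the last two factors has a section that does not vanish identically on $C$. Multiplying by this section, we see that
\begin{align}
h(C+x,L)=h(C,t_x^*L)\le h(C,L^{\otimes3}). \label{translate}
\end{align}

Suppose that $h(C,L^{\otimes3})<N/g!$. Put $M=(g-1)!$ and $T=(g-1)M$, so that $T+1\le g!$. By \eqref{translate}, the curves $C+ia$, $0\le i\le T$, together impose fewer than $N=\dim H^0(A,L)$ conditions. Hence they all lie on a divisor $D\in|L|$. For $0\le l\le g-1$, set
\begin{align*}
Y_l=\bigcap_{i=0}^{lM}(D-ia).
\end{align*}
Then $Y_l$ contains $C+ja$ for $0\le j\le T-lM$. Let $d_l$ be the largest dimension of an irreducible component of $Y_l$ that contains one of these curves. We have
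\begin{align*}
g-1\ge d_0\ge d_1\ge\dots\ge d_{g-1}\ge1,
\end{align*}
so $d_l=d_{l+1}$ for some $l\le g-2$.

Let $Z$ be a component of $Y_{l+1}$ of dimension $d_{l+1}$ containing $C+ja$, where $0\le j\le T-(l+1)M$. For $0\le i\le M$, the translate $Z+ia$ lies in $Y_l$ and contains $C+(i+j)a$, with $i+j\le T-lM$. Its dimension is $d_l$, so it is a component of $Y_l$. We have found $M+1$ distinct components of $Y_l$. Each has degree at least $gN$, by Lemma~\ref{bezout} {\em ii)}. Now Lemma~\ref{bezout} {\em i)} gives
\begin{align*}
(M+1)\,gN\le L^g=M\,gN,
\end{align*}
a contradiction.
\end{proof}

In the remaining sections we use Weil's estimate $|A(\F_q)|=q^g+O(q^{g-1/2})$.

\section{$(2n+4,n-2)$-sets in $\PG(n,q)$}\label{codim2}

On a surface, Proposition~\ref{exist} alone is enough, because every hyperplane section turns out to be irreducible.

\begin{theorem}
For $n\ge4$ and $q$ large enough, $\PG(n,q)$ contains a $(2n+4,n-2)$-set of size at least $\frac14q^2-O(q^{3/2})$.
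\end{theorem}
\begin{proof}
Choose $N\in\{n+1,n+2\}$ coprime to $q$, and let $(A,L)$ be an $N$-good surface over $\F_q$. A divisor in $|L|$ has degree $L^2=2N$, and each of its components has degree at least $2N$. So it is reduced and irreducible. It follows that two independent sections of $L$ have at most $2N$ common zeros.

Take independent sections $s_0,\dots,s_n\in H^0(A,L)$. The map $\phi=(s_0:\dots:s_n)$ is defined at all but at most $2N$ points of $A(\F_q)$. Let $\cX\subset\PG(n,q)$ be the image of the remaining points. Every $(n-2)$-space has at most $2N\le2n+4$ preimages under $\phi$, so $\cX$ is a $(2n+4,n-2)$-set.

Any $n-1$ points lie in an $(n-2)$-space, and $5(n-1)>2n+4$. Hence at most $n-2$ points of $\cX$ have more than four preimages, and each of them has at most $2N$. Therefore $|\cX|\ge\frac14|A(\F_q)|-O(1)$.
\end{proof}

This proves Theorem~\ref{main} {\em ii)}.

\section{$(r,n-c)$-sets in $\PG(n,q)$}\label{codimc}

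Let $n>c\ge2$, and let $h$ be a positive integer that does not depend on $q$. Choose $N\in\{c!\,h,\ c!\,h+1\}$ coprime to $q$, and assume that $c!\,h\ge3$. For $q$ large, Proposition~\ref{exist} provides an $N$-good pair $(A,L)$ of dimension $c$ over $\F_q$. Put $H=L^{\otimes3}$ and
\begin{align}
R=H^c=3^c\,c!\,N\le3^c\,c!\,(c!\,h+1). \label{R}
\end{align}
Let $V=H^0(A,H)$, a vector space over $\F_q$. Choose $s_0,\dots,s_n\in V$ independently and uniformly at random. Let $\cX\subset\PG(n,q)$ consist of the points $(s_0(x):\dots:s_n(x))$, where $x$ runs over the points of $A(\F_q)$ at which some $s_i$ does not vanish.

\begin{lemma}\label{size}
With probability at least $1/2$, we have $|\cX|=q^c+O(q^{c-1/2})$.
\end{lemma}
\begin{proof}
Fix a basis of the fibre of $H$ at each point of $A(\F_q)$. Since $H$ is very ample, for distinct $x,y\in A(\F_q)$ the vectors $(s_i(x))_i$ and $(s_i(y))_i$ are independent and uniform in $\F_q^{n+1}$. They are linearly dependent with probability at most $2q^{-n}$. The expected number of such pairs is $O(q^{2c-n})=O(q^{c-1})$. By Markov's inequality, their number is $O(q^{c-1})$ with probability at least $1/2$. The points of $A(\F_q)$ that belong to no such pair give distinct points of $\cX$.
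\end{proof}

We cut $A$ by one random section at a time, as in \cite{BBK,C,B,LNZ}.

\begin{lemma}\label{cut}
\begin{itemize}
\item[i)] Let $C\subset A$ be a curve over $\overline\F_q$. A uniformly random $\sigma\in V$ has any prescribed restriction to $C$ with probability at most $q^{-h}$.
\item[ii)] Let $\sigma_1,\dots,\sigma_c\in V$ be independent and uniformly random. With probability at least $1-cRq^{-h}$, they have at most $R$ common zeros over $\overline\F_q$.
\end{itemize}
\end{lemma}
\begin{proof}
The elements of $V$ vanishing on $C$ form an $\F_q$-subspace. Its span over $\overline\F_q$ lies in the kernel of the restriction map, so its codimension is at least $h(C,H)$. By Proposition~\ref{span}, $h(C,H)\ge N/c!\ge h$. The sections with a prescribed restriction form a coset of this subspace or the empty set, which proves {\em i)}.

Let $Y_j$ be the common zero set of $\sigma_1,\dots,\sigma_j$, with $Y_0=A$. By Lemma~\ref{bezout}, $Y_{j-1}$ has at most $R$ components. Each component of positive dimension contains a curve. Given $\sigma_1,\dots,\sigma_{j-1}$, the probability that $\sigma_j$ vanishes on one of these components is therefore at most $Rq^{-h}$. If this happens for no $j$, then $\dim Y_j\le c-j$ for all $j$. In that case $Y_c$ is finite, and it has at most $R$ points by Lemma~\ref{bezout}.
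\end{proof}

\begin{theorem}\label{linear}
For $n>c\ge2$ and $q$ large enough, $\AG(n,q)$ contains a $\left(3^c\,c!\,(c+1)!\,n,\ n-c\right)$-set of size $q^c+O(q^{c-1/2})$.
\end{theorem}
\begin{proof}
Take $h=cn$. Then $R\le3^c\,c!\,(c+1)!\,n$ by \eqref{R}.

An $(n-c)$-space $\Sigma$ of $\PG(n,q)$ is defined by $c$ independent linear forms. Evaluating them at $(s_0,\dots,s_n)$ gives $c$ independent uniformly random elements of $V$. Every point of $\cX\cap\Sigma$ comes from a common zero of these sections. By Lemma~\ref{cut}, $|\cX\cap\Sigma|>R$ with probability $O(q^{-cn})$.

There are $O(q^{c(n+1-c)})$ choices for $\Sigma$, and $c(n+1-c)<cn$. So $\cX$ is an $(R,n-c)$-set with probability $1-o(1)$. By Lemma~\ref{size}, for some choice of the sections it also has the required size.

Finally, a hyperplane is covered by $O(q^{c-1})$ subspaces of dimension $n-c$, so it contains $O(q^{c-1})$ points of $\cX$. Deleting these points leaves a set in $\AG(n,q)$.
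\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The construction also gives twisted varieties. Keep $h=cn$. The $c$-tuples of sections with infinitely many common zeros form a closed set. Lemma~\ref{cut} holds over every finite extension of $\F_q$, so this set has codimension at least $cn$, by the Lang--Weil estimate. The Grassmannian of $(n-c)$-spaces has dimension less than $cn$. Hence general sections $s_0,\dots,s_n$ over $\overline\F_q$ map $A$ onto a twisted $c$-fold of degree at most $3^c\,c!\,(c+1)!\,n$. Together with Proposition~\ref{factorial}, this shows that the least degree of a twisted $c$-fold in $\mathbb P^n$ over $\overline\F_q$ is linear in $n$.
\end{remark}

\begin{remark}\label{veronese}
One may run the same proof on $\mathbb P^c$ with forms of degree $cn$, in the manner of \cite{C}. Every curve then imposes more than $cn$ conditions, but the degree is $(cn)^c$. The loss is caused by the lines of $\mathbb P^c$, whose degree is far smaller than that of the whole variety. A good pair has no such curves.
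\end{remark}

\section{Variety evasive sets}\label{var}

We now replace the $(n-c)$-spaces by varieties of the same dimension and of degree at most $d$, as in \cite{DKL,LNZ}.

\begin{theorem}\label{varieties}
Let $c\ge2$ and $d\ge1$. There is a constant $K$, depending only on $c$ and $d$, with the following property. For $n>c$ and $q$ large enough, some set of $q^c+O(q^{c-1/2})$ points of $\PG(n,q)$ has at most $Kn^d$ points on every variety over $\F_q$ of pure codimension $c$ and degree at most $d$.

Conversely, for $q$ large, every set of $\Omega(q^c)$ points has at least $\binom{n-c+1+d}{d}-1$ points on some such variety.
\end{theorem}
\begin{proof}
For each $(c-1)$-space $\Lambda$ of $\PG(n,q)$, fix coordinates $u_1,\dots,u_c$ and $v=(v_0,\dots,v_{n-c})$ in which $\Lambda$ is given by $v=0$.

Let $Y$ be a variety as in the statement. Its Chow form is nonzero of degree at most $d$, so for $q$ large some $\Lambda$ is disjoint from $Y$ over $\overline\F_q$. For each $i$, the projection $(u_i:v)$ maps $Y$ onto a hypersurface of degree at most $d$ that is defined over $\F_q$ and misses the point $v=0$. After multiplying its equation by a power of $u_i$, we see that $Y$ satisfies a system
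\begin{align}
F_1(u_1,v)=\dots=F_c(u_c,v)=0, \label{system}
\end{align}
where $F_i$ is a form of degree $d$ over $\F_q$, monic of degree $d$ in $u_i$. Put $h=cn+c\binom{n+d}{d}$. Counting the choices of $\Lambda$ and of the $F_i$, there are $O(q^{h-1})$ such systems.

Let $\cX$ be the random set of Section~\ref{codimc} for this value of $h$, and fix a system \eqref{system}. Substituting $(s_0,\dots,s_n)$ turns the coordinates $u_i,v_j$ into independent uniformly random elements of $V$. It turns $F_i(u_i,v)$ into a section of $H^{\otimes d}$.

Condition on $v$ and reveal $u_1,\dots,u_c$ in turn. A monic polynomial of degree $d$ has at most $d$ roots in the function field of a curve $C$. By Lemma~\ref{cut} {\em i)}, $F_i(u_i,v)$ therefore vanishes on a given curve with probability at most $dq^{-h}$. Now argue as in Lemma~\ref{cut} {\em ii)}, applying Lemma~\ref{bezout} to $H^{\otimes d}$. With probability $1-O(q^{-h})$, the system has at most $d^cR$ solutions on $A$.

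So, with probability $1-O(q^{-1})$, the set $\cX$ has at most $d^cR$ points on every $Y$. By \eqref{R}, $d^cR\le Kn^d$ for a suitable $K$. Lemma~\ref{size} gives the size of $\cX$.

For the converse, $\PG(n,q)$ is covered by $O(q^{c-1})$ subspaces of dimension $n-c+1$. One of them contains $\Omega(q)$ points of the given set. Any $\binom{n-c+1+d}{d}-1$ of these points lie on a hypersurface of degree at most $d$ in that subspace.
\end{proof}

\section{Conclusion}

For fixed $c\ge2$ and $q$ large, we have obtained:
\begin{enumerate}
\item[{\em i)}] $(r,n-c)$-sets of size $(1+o(1))q^c$ with $r$ linear in $n$;
\item[{\em ii)}] $(2n+4,n-2)$-sets whose size has order $q^2$, for every $n\ge4$;
\item[{\em iii)}] sets of size $(1+o(1))q^c$ whose intersections with varieties of codimension $c$ and degree at most $d$ have size at most a constant times $n^d$.
\end{enumerate}
In each case, both the order of the size in $q$ and the order of the intersection number in $n$ are best possible. The constructions are not explicit, and we have not estimated how large $q$ must be.

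We have not determined the leading constant of $r(n,c)$. For arbitrary sets, we know only that $r(n,2)/n$ lies asymptotically between $1$ and $2$. By Proposition~\ref{factorial}, a value below $2$ cannot be reached by lowering the degree of a twisted surface. It is also open whether there are twisted $c$-folds of degree $(c!+o(1))n$ for $c\ge3$, and whether $r(2c,c)$ is bounded by a polynomial in $c$.

\begin{thebibliography}{99}

\bibitem{BS} A. Ben-Aroya, I. Shinkar, A note on subspace evasive sets, {\em Chicago J. Theoret. Comput. Sci.} (2014), Article 9.

\bibitem{BBK} P. V. M. Blagojevi\'c, B. Bukh, R. Karasev, Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions, {\em Israel J. Math.} 197 (2013), 199--214.

\bibitem{B} B. Bukh, Extremal graphs without exponentially small bicliques, {\em Duke Math. J.} 173 (2024), 2039--2062.

\bibitem{C} D. Conlon, Some remarks on the Zarankiewicz problem, {\em Math. Proc. Cambridge Philos. Soc.} 173 (2022), 155--161.

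\bibitem{D} O. Debarre, Degrees of curves in abelian varieties, {\em Bull. Soc. Math. France} 122 (1994), 343--361.

\bibitem{DKL} Z. Dvir, J. Koll\'ar, S. Lovett, Variety evasive sets, {\em Comput. Complexity} 23 (2014), 509--529.

\bibitem{DL} Z. Dvir, S. Lovett, Subspace evasive sets, {\em Proc. 44th ACM Symposium on Theory of Computing} (2012), 351--358.

\bibitem{ER} P. Erd\H{o}s, R. Rado, Intersection theorems for systems of sets, {\em J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FC} G. Faltings, C.-L. Chai, {\em Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem{FT} J. F\"uhrer, V. Taranchuk, Large line-free sets and their applications, arXiv:2403.18611.

\bibitem{F} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Gu} V. Guruswami, Linear-algebraic list decoding of folded Reed--Solomon codes, {\em Proc. 26th IEEE Conference on Computational Complexity} (2011), 77--85.

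\bibitem{HS} J. W. P. Hirschfeld, L. Storme, The packing problem in statistics, coding theory and finite projective spaces: update 2001, in: {\em Finite Geometries}, Kluwer, 2001, 201--246.

\bibitem{IV} F. Ihringer, J. Verstra\"ete, Large $(k;r,s;n,q)$-sets in projective spaces, arXiv:2211.04329.

\bibitem{La} S. Lang, Algebraic groups over finite fields, {\em Amer. J. Math.} 78 (1956), 555--563.

\bibitem{LW} S. Lang, A. Weil, Number of points of varieties in finite fields, {\em Amer. J. Math.} 76 (1954), 819--827.

\bibitem{LNZ} J. Lim, J. Nie, J. Zeng, Evasive sets, twisted varieties, and container-clique trees, arXiv:2507.07594.

\bibitem{MW} D. W. Masser, G. W\"ustholz, Zero estimates on group varieties I, {\em Invent. Math.} 64 (1981), 489--516.

\bibitem{Ma} T. Matsusaka, On a characterization of a Jacobian variety, {\em Mem. Coll. Sci. Univ. Kyoto Ser. A Math.} 32 (1959), 1--19.

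\bibitem{Mu} D. Mumford, {\em Abelian Varieties}, Oxford University Press, 1970.

\bibitem{MFK} D. Mumford, J. Fogarty, F. Kirwan, {\em Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem{P} F. Pavese, $(r,s)$-sets from Desarguesian ovoids, arXiv:2605.22289.

\bibitem{Ph} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, {\em Bull. Soc. Math. France} 114 (1986), 355--383.

\bibitem{PR} P. Pudl\'ak, V. R\"odl, Pseudorandom sets and explicit constructions of Ramsey graphs, in: {\em Complexity of Computations and Proofs}, Quad. Mat. 13 (2004), 327--346.

\bibitem{ST} B. Sudakov, I. Tomon, Evasive sets, covering by subspaces, and point-hyperplane incidences, {\em Discrete Comput. Geom.} 72 (2024), 1333--1347.

\end{thebibliography}

\end{document}
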